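\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Local existence for non-resistive MHD: the optimal range]{Local existence for the non-resistive MHD equations: rough magnetic fields and the optimal Sobolev range}
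\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local existence and uniqueness for the viscous, non-resistive magnetohydrodynamics (MHD) equations in $\R^d$, $d\ge2$, when $B_0$ is merely bounded and $u_0$ and $(B_0\cdot\nabla)B_0$ lie in $B^{d/p-1}_{p,1}$, $d<p<\infty$. The magnetic field may therefore be discontinuous and have no Sobolev regularity. The condition on $(B_0\cdot\nabla)B_0$ cannot be dropped. We also show that for $\sigma\ge0$ and $s>0$ local existence holds in $H^\sigma\times H^s$ if and only if $s>d/2$ and $|\sigma-s|\le1$. For all other exponents, generic initial data have no Leray--Hopf solution that remains bounded in this space on any time interval.
\end{abstract}

\maketitle

\section{Introduction}

We study the viscous MHD equations without magnetic diffusion on $\R^d$, $d\ge2$,
\begin{subequations}\label{MHD}
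\begin{align}
u_t-\Delta u+(u\cdot\nabla)u+\nabla\pi&=(B\cdot\nabla)B,\qquad\nabla\cdot u=0,\\
B_t+(u\cdot\nabla)B&=(B\cdot\nabla)u,\qquad\nabla\cdot B=0,
\end{align}
\end{subequations}
with divergence-free initial data $(u_0,B_0)$. For $d=2,3$ and $s>d/2$, \citet{FMRR14} proved local existence in $H^s\times H^s$. \citet{FMRR17} lowered the requirement on the velocity to $u_0\in H^{s-1+\eps}$, and \citet{Li} removed the $\eps$. At the critical level, \citet{CMRR} obtained solutions in $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$. In $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$, \citet{LTY} and \citet{YLY} proved well-posedness for $p\le2d$ and existence for $p<\infty$.\footnote{\citet{BGG} refer to a companion preprint with further well-posedness results in this scale, which we have not seen. We claim no novelty for data in these spaces.}

Each of these results asks for $d/p$ derivatives of $B_0$ in $L^p$, so that $B_0$ is continuous. We show that one only needs to control the derivative of $B_0$ along its own field lines. There is a unique local solution whenever
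\begin{equation}\label{hyp}
u_0\in B^{d/p-1}_{p,1},\qquad B_0\in L^\infty,\qquad \dv(B_0\otimes B_0)\in B^{d/p-1}_{p,1}
\end{equation}
for some $d<p<\infty$ (Theorem~\ref{thm:exist}). By the usual embeddings and product laws, all the data listed above satisfy \eqref{hyp}. So does any bounded $B_0$ with $u_0$ and $\dv(B_0\otimes B_0)$ in $L^p$. For example, in the plane one may take $B_0=h(\varphi)\nabla^\perp\varphi$ with $\varphi\in C_c^\infty$ and $h$ any bounded Borel function, since then $\dv(B_0\otimes B_0)=h(\varphi)^2(\nabla^\perp\varphi\cdot\nabla)\nabla^\perp\varphi$. Such fields include magnetic patches and current sheets, and need not lie in $H^s$ for any $s>0$.

It is natural to ask whether $B_0\in L^\infty$ would be enough on its own. For solutions with bounded magnetic field it is not. Even if $u_0=0$, a generic continuous $B_0\in H^{d/2}$ has no Leray--Hopf solution whose magnetic field stays in $L^\infty$, and none whose magnetic field stays in $H^{d/2}$ (Theorem~\ref{thm:bounded}). The same construction lets us complete the Sobolev theory: for $\sigma\ge0$ and $s>0$,
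\[
\text{local existence holds in }H^\sigma\times H^s\quad\Longleftrightarrow\quad s>d/2\ \text{ and }\ |\sigma-s|\le1 .
\]
Sufficiency (Corollary~\ref{cor:sob}) is known for $d=2,3$ and $s-1\le\sigma\le s$ from the papers above. Necessity is Theorem~\ref{thm:fail}. It shows in particular that local existence fails in $H^{s-1}\times H^s$ for $0<s\le d/2$; an example of such a failure was asked for by \citet{FMRR17}.

The closest earlier negative results establish norm inflation at the origin. This was done by \citet{CNY} in $H^{d/2-1}\times H^{d/2}$, by \citet{WYY} in $H^{s-1}\times H^s$ for $d=3$ and $1<s<3/2$, by \citet{Wang} for $d=2,3$, $s>d/2$ and $\sigma<s-1$, and by \citet{BGG} in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$. Norm inflation at the origin does not by itself prevent every datum from having a solution. Moreover, these constructions use a rough initial velocity, whereas for $s\le d/2$ ours perturbs only the magnetic field.

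For existence we set up a contraction for the Lagrangian velocity while keeping the Eulerian Stokes kernel. This is the approach of \citet{Con} and \citet{CL}, who worked with H\"older continuous stresses. The Lagrangian form of the magnetic tension is familiar from the small-data theory \citep{XZ}. Regularity along a vector field goes back to the work of \citet{Che} on vortex patches, and was used for ideal MHD by \citet{Hmi}. For non-existence we follow the strategy of \citet{BL}: first create a large deformation, then add a high-frequency perturbation. The deformation is produced by a sum of dyadic bumps, as in \citet{EJ}, through the unboundedness of singular integrals on $L^\infty$, as in \citet{EM}. We finish with a Baire category argument of the kind described by \citet{GG}.

We write $(\nabla u)_{ij}=\partial_ju_i$, $(v\otimes w)_{ij}=v_iw_j$ and $(\dv M)_i=\partial_jM_{ij}$. The Leray projector is $\PP$, and $\|\cdot\|_q$ is the norm of $L^q$. The inhomogeneous Littlewood--Paley blocks are $\Delta_j$, $j\ge-1$, and $S_k=\sum_{j<k}\Delta_j$. We fix $d<p<\infty$, put $\alpha=d/p\in(0,1)$, and abbreviate $\cB^r=B^r_{p,1}$, with norm $\sum_j2^{jr}\|\Delta_jf\|_p$. For $T\le1$ we define spaces $E_T$ and $\cM$ by the norms
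\[
\|v\|_{E_T}=\|v\|_{L^2(0,T;\cB^\alpha)}+\|\nabla v\|_{L^1(0,T;\cB^\alpha)},\qquad
\|M\|_{\cM}=\|M\|_\infty+\|\dv M\|_{\cB^{\alpha-1}} .
\]
Data and solutions are called \emph{smooth} if they lie in $H^m$, respectively $C([0,T];H^m)$, for every $m$. By the classical energy method, smooth data have a unique smooth solution, which continues for as long as its Sobolev norms remain bounded.

\section{Estimates for the Stokes and induction equations}

\subsection{Products and changes of variables}

We use the following standard facts \citep{BCD,BeL}. The space $\cB^\alpha$ consists of bounded continuous functions. If $Y=\cB^\alpha$, or $Y=H^s$ with $s\ge0$, then $\|fg\|_Y\le C(\|f\|_\infty\|g\|_Y+\|g\|_\infty\|f\|_Y)$. We have
\begin{equation}\label{modulus}
\|f\|_{\cB^\alpha}\simeq\|f\|_p+\sum_{k\ge0}2^{k\alpha}\sup_{|z|\le2^{-k}}\|f(\cdot+z)-f\|_p .
\end{equation}
Finally, $\cB^\alpha=(L^p,W^{1,p})_{\alpha,1}$ and $\cB^{\alpha-1}=(W^{-1,p},L^p)_{\alpha,1}$.

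Let $X$ be a bi-Lipschitz $C^1$ diffeomorphism of $\R^d$, let $F=\nabla X$, and define $X_\#g$ by $\langle X_\#g,\phi\rangle=\langle g,\phi\circ X\rangle$. Composition with $X$ is bounded on $L^q$ and $W^{1,q}$ for every $q$. By duality and interpolation,
\begin{equation}\label{comp}
\|f\circ X\|_{\cB^\alpha}\le C\|f\|_{\cB^\alpha},\qquad\|X_\#g\|_{\cB^{\alpha-1}}\le C\|g\|_{\cB^{\alpha-1}},
\end{equation}
where $C$ depends on $X$ only through $\|F\|_\infty$ and $\|F^{-1}\|_\infty$. If $X$ preserves volume and $M$ is a bounded matrix field, the chain rule applied to $\phi\circ X$ gives
\begin{equation}\label{piola}
X_\#\dv(FM)=\dv\big[(FMF^T)\circ X^{-1}\big].
\end{equation}

The next lemma is the reason that no other derivative of $B_0$ is needed.

\begin{lemma}\label{lem:product}
For matrix fields $H\in\cB^\alpha$ and $M\in\cM$,
\[
\|\dv(HM)\|_{\cB^{\alpha-1}}\le C\|H\|_{\cB^\alpha}\|M\|_{\cM}.
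\]
\end{lemma}

\begin{proof}
Write $HM=\sum_k\Delta_kH\,S_{k+2}M+\sum_kS_{k-1}H\,\Delta_kM$. The $k$th term of the first sum has spectrum in a ball of radius $C2^k$, and $L^p$ norm at most $C\|\Delta_kH\|_p\|M\|_\infty$. As $\alpha>0$, this sum is bounded in $\cB^\alpha$ by $C\|H\|_{\cB^\alpha}\|M\|_\infty$.

The terms of the second sum have spectra in dyadic annuli. Its divergence is therefore bounded in $\cB^{\alpha-1}$ by
\[
C\sum_k2^{k(\alpha-1)}\big(\|\nabla S_{k-1}H\|_p\|M\|_\infty+\|H\|_\infty\|\Delta_k\dv M\|_p\big).
\]
Since $\alpha<1$, we have $\sum_k2^{k(\alpha-1)}\|\nabla S_{k-1}H\|_p\le C\|H\|_{\cB^\alpha}$.
\end{proof}

\subsection{The Stokes semigroup in Lagrangian variables}

For $g\in\cB^{\alpha-1}$ set
\[
c_j(g)=2^{j(\alpha-1)}\sum_k\min(1,2^{j-k})\|\Delta_kg\|_p,\qquad
\omega_T(g)=\sum_j\min(1,2^jT^{1/2})\,c_j(g).
\]
Because $0<\alpha<1$, we have $\sum_jc_j(g)\le C\|g\|_{\cB^{\alpha-1}}$. Thus $\omega_T$ is a continuous norm on $\cB^{\alpha-1}$, uniformly in $T$, and $\omega_T(g)\to0$ as $T\to0$.

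\begin{lemma}\label{lem:kernel}
Let $j\ge-1$, and let $\cR$ be the integral operator whose kernel $\kappa(a,y)$ satisfies
\[
|\nabla_a^m\nabla_y^{m'}\kappa(a,y)|\le2^{j(d+m+m')}(1+2^j|a-y|)^{-d-1},\qquad m,m'\in\{0,1\}.
\]
Then $\|\cR g\|_{\cB^\alpha}\le C2^jc_j(g)$.
\end{lemma}

\begin{proof}
For $k>j$ we can write $\Delta_kg=\dv G_k$ with $\|G_k\|_p\le C2^{-k}\|\Delta_kg\|_p$, and integrate by parts in $y$. For $k\le j$ we use the bound on the kernel directly. Young's inequality gives
\[
\|\cR g\|_p+2^{-j}\|\nabla\cR g\|_p\le C\sum_k\min(1,2^{j-k})\|\Delta_kg\|_p .
\]
Now use $\|f\|_{\cB^\alpha}\le C\|f\|_p^{1-\alpha}\|f\|_{W^{1,p}}^\alpha$.
\end{proof}

Given $v\in E_T$, put $X(t,a)=a+\int_0^tv(r,a)\dd r$ and $F=\nabla X$. Then
\begin{equation}\label{flow}
\|F(t)-I\|_{\cB^\alpha}\le\|v\|_{E_T},\qquad\|X(t)-X(r)\|_\infty\le C|t-r|^{1/2}\|v\|_{E_T}.
\end{equation}
Fix $\delta_0>0$ so small that $\|v\|_{E_T}\le\delta_0$ implies both $\|F-I\|_\infty\le1/2$ and the convergence of the Neumann series for $F^{-1}-I$ in $\cB^\alpha$. Each $X(t)$ is then a diffeomorphism, not necessarily volume preserving. We define
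\[
U_v(t,r)g=\big[\e^{(t-r)\Delta}\PP X(r)_\#g\big]\circ X(t)\quad\text{for }t>r,
\]
and $U_v(t,r)g=0$ for $t\le r$.

\begin{proposition}\label{prop:stokes}
If $0\le r<T\le1$ and $\|v\|_{E_T},\|v'\|_{E_T}\le\delta_0$, then
\[
\|U_v(\cdot,r)g\|_{E_T}\le C\omega_T(g),\qquad
\|(U_v-U_{v'})(\cdot,r)g\|_{E_T}\le C\omega_T(g)\|v-v'\|_{E_T}.
\]
\end{proposition}

\begin{proof}
Let $\Theta_j(\ell,x)$ be the kernel of $\e^{\ell\Delta}\PP\Delta_j$. For $\ell\le1$ and $n\ge0$ we have the standard bounds
\begin{align*}
|\nabla^n\Theta_j(\ell,x)|&\le C_n2^{j(d+n)}\e^{-c4^j\ell}(1+2^j|x|)^{-d-2}\qquad(j\ge0),\\
|\nabla^n\Theta_{-1}(\ell,x)|&\le C_n(1+|x|)^{-d-n}.
\end{align*}
Put $\ell=t-r$ and $Z=X(t,a)-X(r,y)$. For $n=0,1$, let $\cR^n_{j,v}$ be the operator with kernel $(\nabla^n\Theta_j)(\ell,Z)$. Then
\begin{equation}\label{sumR}
U_v(t,r)g=\sum_j\cR^0_{j,v}g,\qquad\nabla U_v(t,r)g=\Big(\sum_j\cR^1_{j,v}g\Big)F(t).
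\end{equation}

Let $Z'$ correspond to $v'$, and put $Z_\mu=\mu Z+(1-\mu)Z'$ and $\rho=\|v-v'\|_{E_T}$. The kernel of $\cR^n_{j,v}-\cR^n_{j,v'}$ is
\begin{equation}\label{diffker}
\int_0^1(\nabla^{n+1}\Theta_j)(\ell,Z_\mu)\cdot(Z-Z')\dd\mu .
\end{equation}
By \eqref{flow}, applied also to $v-v'$,
\[
|Z_\mu|\ge\tfrac12|a-y|-C\ell^{1/2},\qquad|Z-Z'|\le C\rho\min\big(1,|a-y|+\ell^{1/2}\big).
\]
The first derivatives of $Z_\mu$ in $a$ and $y$ are bounded by $C$, and those of $Z-Z'$ by $C\rho$. The mixed derivatives $\nabla_a\nabla_y$ of both vanish. Any power of $2^j\ell^{1/2}$ can be absorbed in the exponential by decreasing $c$. Hence \eqref{diffker} is $C\rho\,2^{jn}\e^{-c4^j\ell}$ times a kernel as in Lemma~\ref{lem:kernel}; for $j=-1$ we use $|Z-Z'|\le C\rho$ here. It follows that
\[
\|(\cR^n_{j,v}-\cR^n_{j,v'})g\|_{\cB^\alpha}\le C\rho\,2^{j(n+1)}\e^{-c4^j\ell}c_j(g).
\]
The same bound without $\rho$ holds for $\cR^n_{j,0}g=\nabla^n\e^{\ell\Delta}\PP\Delta_jg$, since $\PP$ is bounded on $L^p$. Taking $v'=0$, it therefore holds for $\cR^n_{j,v}g$.

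The $L^2(0,T)$ norm of $2^j\e^{-c4^j\ell}$ and the $L^1(0,T)$ norm of $4^j\e^{-c4^j\ell}$ are both at most $C\min(1,2^jT^{1/2})$. We sum over $j$ in \eqref{sumR}, and treat the factor $F(t)$ by \eqref{flow} and the algebra property.
\end{proof}

The case $v=0$ contains the usual estimate: if $w_t-\Delta w=\PP f$ and $w(0)=w_0$ is divergence free, then
\begin{equation}\label{heat}
\|w\|_{E_T}\le C\omega_T(w_0)+C\|f\|_{L^1(0,T;\cB^{\alpha-1})}.
\end{equation}

\subsection{Sobolev estimates}

Let $\|f\|_{\tL^qH^s}$ be the Chemin--Lerner norm, that is, the $\ell^2$ norm of the sequence $2^{js}\|\Delta_jf\|_{L^q(0,T;L^2)}$. For $T\le1$ and $1\le q_1\le q\le\infty$, solutions of $w_t-\Delta w=f$ satisfy \citep{BCD}
\begin{equation}\label{CLheat}
\|w\|_{\tL^qH^{s+2/q}}\le C\big(\|w(0)\|_{H^s}+\|f\|_{\tL^{q_1}H^{s-2+2/q_1}}\big).
\end{equation}
For the induction equation we need the following tame estimate.

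\begin{lemma}\label{lem:induction}
Let $s>0$, and let $u,h,f$ be smooth, with $\dv u=0$ and $h_t+(u\cdot\nabla)h-(h\cdot\nabla)u=f$. Then
\[
\|h\|_{\tL^\infty H^s}\le C\e^{C\|\nabla u\|_{L^1L^\infty}}\big(\|h(0)\|_{H^s}+\|f\|_{L^1H^s}+\|h\|_{L^\infty L^\infty}\|u\|_{\tL^1H^{s+1}}\big).
\]
\end{lemma}

\begin{proof}
We have
\[
\|\Delta_j((h\cdot\nabla)u)\|_2+\|[u\cdot\nabla,\Delta_j]h\|_2\le C\sum_{k\ge j-5}\big(\|\nabla u\|_\infty\|\Delta_kh\|_2+2^k\|h\|_\infty\|\Delta_ku\|_2\big).
\]
For the first term this is Bony's decomposition. For the commutator, split $u=S_{j-2}u+\sum_{k\ge j-2}\Delta_ku$. The first part sees only the blocks $\Delta_kh$ with $|k-j|\le5$, and the usual first-order commutator bound applies to it. Each remaining part contributes at most $C2^j\|h\|_\infty\|\Delta_ku\|_2$, because $\dv u=0$.

Insert this in the $L^2$ energy estimate for $\Delta_jh$, multiply by $2^{js}$, and take the $\ell^2$ norm, using $s>0$. Gronwall's lemma finishes the proof.
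\end{proof}

\section{Proof of local existence}

We interpret \eqref{MHD} as the system
\[
u_t-\Delta u=\PP\dv(B\otimes B-u\otimes u),\qquad B_t=\dv(u\otimes B-B\otimes u)
\]
for divergence-free fields, in the sense of distributions.

\begin{theorem}\label{thm:exist}
Let $d\ge2$, $d<p<\infty$ and $\alpha=d/p$. There is $\eta>0$ with the following property. Suppose that $(u_0,B_0)$ is divergence free and satisfies \eqref{hyp}, and choose $T\in(0,1]$ so small that
\begin{equation}\label{time}
\omega_T(u_0)+T\|B_0\otimes B_0\|_{\cM}\le\eta .
\end{equation}
Then \eqref{MHD} has a unique solution with
\[
u\in C([0,T];\cB^{\alpha-1})\cap E_T,\qquad B\otimes B\in L^\infty(0,T;\cM).
\]
It satisfies $\|u\|_{E_T}\le C$ and $\|B(t)\|_\infty\le2\|B_0\|_\infty$. If $X$ is the flow of $u$, then $B\circ X=(\nabla X)B_0$, and on the set \eqref{time} the velocity $u\circ X\in E_T$ is a Lipschitz function of $(u_0,B_0\otimes B_0)\in\cB^{\alpha-1}\times\cM$.
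\end{theorem}

\begin{proof}
Let $M_0=B_0\otimes B_0$. For $\|v\|_{E_T}\le\delta\le\delta_0$ define
\[
g_v=\dv\big(FM_0-v\otimes F^{-1}v\big),\qquad
\cT v(t)=U_v(t,0)u_0+\int_0^tU_v(t,r)g_v(r)\dd r .
\]
Lemma~\ref{lem:product}, \eqref{flow} and the algebra property give
\[
\|g_v\|_{L^1\cB^{\alpha-1}}\le C(\eta+\delta^2),\qquad\|g_v-g_{v'}\|_{L^1\cB^{\alpha-1}}\le C(\eta+\delta)\|v-v'\|_{E_T}.
\]
By Proposition~\ref{prop:stokes} and Minkowski's inequality,
\[
\|\cT v\|_{E_T}\le C(\eta+\delta^2),\qquad\|\cT v-\cT v'\|_{E_T}\le C(\eta+\delta)\|v-v'\|_{E_T}.
\]
Choosing first $\delta$ and then $\eta$ small, we make $\cT$ a contraction of the ball of radius $\delta$. Since $\cT v$ is affine in $(u_0,M_0)$, the same estimates show that the fixed point $v$ depends on $(u_0,M_0)$ in a Lipschitz way.

We now return to Eulerian variables. Set
\[
u(t)=\e^{t\Delta}u_0+\int_0^t\e^{(t-r)\Delta}\PP X(r)_\#g_v(r)\dd r,\qquad B=(FB_0)\circ X^{-1}.
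\]
By \eqref{comp} and \eqref{heat}, $u$ is a divergence-free element of $C([0,T];\cB^{\alpha-1})\cap E_T$ with $\|u\|_{E_T}\le C$. The identity $v=\cT v$ says that $\partial_tX=u\circ X$. So $X$ is the flow of $u$, and it preserves volume. Now \eqref{piola} gives
\begin{equation}\label{force}
X_\#\dv(FM_0)=\dv(B\otimes B),\qquad X_\#\dv(v\otimes F^{-1}v)=\dv(u\otimes u).
\end{equation}
This yields the momentum equation and, with Lemma~\ref{lem:product}, the bound on $B\otimes B$ in $\cM$. For a test function $\phi$ we have $\int B\cdot\nabla\phi=\int B_0\cdot\nabla(\phi\circ X)=0$, so $\dv B=0$. The induction equation follows by differentiating $\int B\cdot\phi=\int FB_0\cdot\phi\circ X$ in time, using
\begin{equation}\label{Feq}
\partial_tF=WF,\qquad W:=(\nabla u)\circ X .
\end{equation}

For uniqueness, let $(u,B)$ be any solution in the stated class. Its flow $X$ consists of volume-preserving, uniformly bi-Lipschitz $C^1$ diffeomorphisms. By \eqref{comp}, $W\in L^1\cB^\alpha$. Solving \eqref{Feq} in the Banach algebra gives $F-I\in C([0,T];\cB^\alpha)$, and hence $v=u\circ X\in E_T$.

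The induction equation reads $B_t+\dv(B\otimes u)=(\nabla u)B$. By mollification we may test it with $\phi(t,X^{-1}(t,x))$, where $\phi\in C_c^\infty$. This gives $\partial_t(B\circ X)=W(B\circ X)$, so $B\circ X=FB_0$. Thus \eqref{force} holds, and Duhamel's formula shows that $v=\cT v$ on any initial interval so short that $v$ has norm at most $\delta$ there. Two solutions therefore agree for a short time. Their common value at a later time again satisfies \eqref{hyp}, so the interval of agreement is both open and closed in $[0,T]$.
\end{proof}

Next we propagate Sobolev regularity. For a smooth solution on $[0,T]$, $T\le1$, put
\[
\cA=\|u\|_{L^2L^\infty}+\|\nabla u\|_{L^1L^\infty}+\|B\|_{L^\infty L^\infty}.
\]

\begin{proposition}\label{prop:sob}
If $\sigma\ge0$, $s>0$ and $|\sigma-s|\le1$, then smooth solutions satisfy
\[
\|u\|_{L^\infty H^\sigma}+\|B\|_{L^\infty H^s}\le C(\cA,\sigma,s)\big(\|u_0\|_{H^\sigma}+\|B_0\|_{H^s}\big).
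\]
In particular, a smooth solution continues for as long as $\cA$ remains bounded.
\end{proposition}

\begin{proof}
Let $V_1=\|u\|_{\tL^\infty H^{s-1}}+\|u\|_{L^2H^s}+\|u\|_{\tL^1H^{s+1}}$ and $V_2=\|B\|_{\tL^\infty H^s}$. By \eqref{CLheat} and Lemma~\ref{lem:induction},
\begin{align*}
V_1&\le C\big(\|u_0\|_{H^{s-1}}+T\cA V_2+\|u\|_{L^2L^\infty}V_1\big),\\
V_2&\le C\e^{C\cA}\big(\|B_0\|_{H^s}+\cA V_1\big).
\end{align*}
These inequalities close if $T$ and $\|u\|_{L^2L^\infty}$ are small in terms of $\cA$. We can divide $[0,T]$ into $C(\cA)$ intervals on which this is so, and this bounds $V_2$.

Bony's decomposition gives $\|B\otimes B\|_{\tL^\infty H^s}\le C\cA V_2$. Since $\sigma\le s+1$, a second use of \eqref{CLheat} yields
\[
\|u\|_{\tL^\infty H^\sigma}\le C\big(\|u_0\|_{H^\sigma}+\cA V_2+\|u\|_{L^2L^\infty}\|u\|_{L^\infty H^\sigma}\big).
\]
The last term is absorbed on the same intervals.
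\end{proof}

Consequently, for smooth data the solution of Theorem~\ref{thm:exist} is smooth on the whole interval given by \eqref{time}.

By a \emph{Leray--Hopf solution} we mean a distributional solution that is weakly continuous from $[0,T]$ into $L^2\times L^2$ and satisfies
\[
\|u(t)\|_2^2+\|B(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\dd r\le\|u_0\|_2^2+\|B_0\|_2^2,\qquad0\le t\le T.
\]

\begin{corollary}\label{cor:sob}
Let $s>d/2$ and $|\sigma-s|\le1$. For all divergence-free $(u_0,B_0)\in H^\sigma\times H^s$, the solution of Theorem~\ref{thm:exist} is, for some $T>0$, a Leray--Hopf solution in $L^\infty(0,T;H^\sigma\times H^s)$.
\end{corollary}

\begin{proof}
The smooth data $(S_nu_0,S_nB_0)$ converge in $H^\sigma\times H^s$, which embeds in $\cB^{\alpha-1}\times\cB^\alpha$. For large $n$ they satisfy \eqref{time} with a common $T$, and their solutions have $\cA$ uniformly bounded. The Lagrangian velocities converge in $E_T$, so the solutions converge to $(u,B)$ as distributions. The bound of Proposition~\ref{prop:sob} and the energy inequality pass to the limit.
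\end{proof}

\section{Failure of local existence}

\begin{theorem}\label{thm:fail}
Let $d\ge2$, $\sigma\ge0$ and $s>0$, and suppose that $s\le d/2$ or $|\sigma-s|>1$. Then there is a dense $G_\delta$ set of divergence-free data in $H^\sigma\times H^s$ for which \eqref{MHD} has no Leray--Hopf solution in $L^\infty(0,T;H^\sigma\times H^s)$, for any $T>0$.
\end{theorem}

Let $C_0$ denote the space of continuous fields that vanish at infinity.

\begin{theorem}\label{thm:bounded}
Let $d\ge2$, and fix any smooth divergence-free $u_0$. There is a dense $G_\delta$ set of divergence-free $B_0\in H^{d/2}\cap C_0$ for which every Leray--Hopf solution, on any interval $[0,T]$, has
\[
B\notin L^\infty(0,T;L^\infty)\qquad\text{and}\qquad B\notin L^\infty(0,T;H^{d/2}).
\]
\end{theorem}

\subsection{From growth to non-existence}

Let $\mathcal N(u,B)$ be one of $\|u\|_{H^\sigma}+\|B\|_{H^s}$, $\|B\|_{H^s}$ and $\|B\|_\infty$. Each is weakly lower semicontinuous on $L^2\times L^2$.

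\begin{lemma}\label{lem:baire}
Let $Y$ be a complete metric space of divergence-free data, continuously included in $L^2\times L^2$. Suppose that for every $m\in\mathbb N$ there is a dense set of smooth data in $Y$ whose smooth solutions reach $\mathcal N>m$ at some time $t<1/m$. Then for a dense $G_\delta$ set of data in $Y$, no Leray--Hopf solution has $\mathcal N\in L^\infty(0,T)$ for any $T>0$.
\end{lemma}

\begin{proof}
Let $(\tilde u,\tilde B)$ be one of these smooth solutions, with its time $t$. Let $(u,B)$ be a Leray--Hopf solution on $[0,1/m]$, and put $w=u-\tilde u$ and $h=B-\tilde B$. Add the energy relations for the two solutions, and subtract twice the weak formulation for $(u,B)$ tested with $(\tilde u,\tilde B)$. This gives the usual weak--strong inequality
\[
\Big[\|w\|_2^2+\|h\|_2^2\Big]_0^{t'}\le2\int_0^{t'}\!\!\int\nabla\tilde u:(h\otimes h-w\otimes w)+\nabla\tilde B:(w\otimes h-h\otimes w),\qquad t'\le t.
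\]
By Gronwall's lemma, $(w,h)(t)$ is small in $L^2$ when the two data are close in $Y$. The set $\{\mathcal N>m\}$ is open in $L^2\times L^2$. Hence there is an open dense set $Y_m\subset Y$ such that every Leray--Hopf solution on $[0,1/m]$ with data in $Y_m$ has $\mathcal N>m$ at some time.

By Baire's theorem $\bigcap_mY_m$ is dense. By weak continuity, a bound on $\mathcal N$ at almost every time holds at every time. Such a bound is therefore impossible for data in $\bigcap_mY_m$.
\end{proof}

It remains to produce growth near a dense set of smooth data $(\bar u,\bar B)$. We may suppose that $\bar B\not\equiv0$. After a translation and a rotation, $\bar B(0)=\beta e_1$ with $\beta>0$.

\subsection{Large deformation from a small magnetic perturbation}

\begin{proposition}\label{prop:deform}
Let $K>1$. There are divergence-free fields $b_N\in C_c^\infty(\R^d\setminus\{0\})$, tending to zero in $H^{d/2}\cap L^\infty$, with the following property. Let $b_N'$ be any smooth divergence-free fields that tend to zero in $\cB^\alpha$. Then for large $N$ the solution with data $(\bar u,\bar B+b_N+b_N')$ is smooth on an interval $[0,t_N]$, where $t_N\to0$. On this interval $\cA$ is bounded independently of $N$, and
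\[
\sup_{|a|\le2^{-2N-1}}\big|F(t_N,a)-\diag(K,K^{-1},1,\dots,1)\big|\to0 .
\]
\end{proposition}

\begin{proof}
Let $\cG$ be the compact set of matrices with $\det G=1$ and $|G|,|G^{-1}|\le K$ in operator norm. Write $G^\circ$ for the off-diagonal part of $G$, and let $J=\diag(1,-1,0,\dots,0)$. Constants may depend on $K$, $p$ and $(\bar u,\bar B)$, but not on $N$. All $o(1)$ terms refer to $N\to\infty$ and are uniform in the other variables.

\medskip\noindent\emph{Step 1: the strain produced by one bump.}
Choose a non-zero $\theta\in C_c^\infty$ supported in
\[
\{1<|y|<2,\ \ 8(d+2)K^4y_1^2\le y_2^2\},
\]
odd in $y_2$, even in the other variables, and with $y_2\theta\le0$. Put
\[
\psi=(\partial_2\theta,-\partial_1\theta,0,\dots,0),\qquad M_*=\beta(e_1\otimes\psi+\psi\otimes e_1).
\]
Let $\Gamma$ be the fundamental solution of $-\Delta$, let $\Gamma_G(y)=\Gamma(Gy)$, and define
\[
\Phi(G)=\beta\,G\Big(\int\psi\otimes\nabla\partial_1\Gamma_G\dd y\Big)G^{-1}.
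\]
This is a smooth function of the invertible matrix $G$. For $G\in\cG$ we have
\begin{equation}\label{Phi}
\Phi(G)=\Big(\nabla(-\Delta)^{-1}\PP\dv\big[GM_*(G^{-1}\cdot)G^T\big]\Big)(0).
\end{equation}
Indeed, the divergence in \eqref{Phi} equals $\beta G(\partial_1\psi)(G^{-1}\cdot)$, which is divergence free. Applying $(-\Delta)^{-1}$ gives a field whose value at $Ga$ is $\beta G\,(\partial_1\Gamma_G*\psi)(a)$, and we differentiate at $a=0$.

Suppose that $G=\diag(g_i)$ with $1/(2K)\le|g_i|\le K$. Then $\Gamma_G$ is even in each variable. By parity and an integration by parts,
\[
\Phi(G)=\Big(-\beta\int\theta\,\partial_1^2\partial_2\Gamma_G\dd y\Big)J .
\]
For a constant $c_d>0$,
\[
\partial_1^2\partial_2\Gamma_G(y)=c_d\,\frac{g_1^2g_2^2\,y_2}{|Gy|^{d+2}}\Big(1-(d+2)\frac{g_1^2y_1^2}{|Gy|^2}\Big).
\]
The last factor is at least $1/2$ on the support of $\theta$. So the coefficient of $J$ is at least some $c_0>0$.

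For general $G\in\cG$ put $\phi(G)=\max(c_0,\Phi_{11}(G))$. Then
\begin{equation}\label{Phidiag}
c_0\le\phi(G)\le C,\qquad|\Phi(G)-\phi(G)J|\le C|G^\circ|.
\end{equation}
If $|G^\circ|\le1/(2K)$, the second bound follows by comparing $G$ with its diagonal part. Otherwise it follows from the boundedness of $\Phi$ on $\cG$.

\medskip\noindent\emph{Step 2: the data.}
Set
\[
\eps=N^{-3/4},\qquad\lambda=\eps N,\qquad\tau=\frac{\log(2K)}{c_0\lambda},\qquad b_N=\eps\sum_{N<k\le2N}\psi_k,
\]
where $\psi_k=\psi(2^k\cdot)$. Note that $\tau\to0$ and that $\lambda\tau$ is constant. From now on $N<k\le2N$.

The $\psi_k$ are supported in the disjoint annuli $A_k=\{2^{-k}<|y|<2^{1-k}\}$. They satisfy $\|\psi_k\|_{\cB^\alpha}\le C$ and $2^{jd/2}\|\Delta_j\psi_k\|_2\le C2^{-|j-k|}$. Hence $\|b_N\|_\infty\le C\eps\to0$ and $\|b_N\|_{H^{d/2}}\le C\eps N^{1/2}\to0$.

With $B'=\bar B+b_N'$ we have $M_0=B_0\otimes B_0=B'\otimes B'+\sum_kM_k$, where
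\[
M_k=\eps(B'\otimes\psi_k+\psi_k\otimes B')+\eps^2\psi_k\otimes\psi_k
\]
is supported in $A_k$. Moreover,
\begin{equation}\label{Mk}
\|B'\otimes B'\|_{\cM}\le C,\qquad\|M_k\|_{\cM}\le C\eps,\qquad\|M_k-\eps M_*(2^k\cdot)\|_\infty=o(\eps).
\end{equation}

\medskip\noindent\emph{Step 3: bounds while the deformation is at most $K$.}
Let $t_N$ be the supremum of the times $t\le\tau$ such that the solution is smooth on $[0,t]$ and $F$ takes values in $\cG$ there. Before this time $\|B\|_\infty\le C$. The bound $\|\e^{\ell\Delta}\PP\dv M\|_\infty\le C\ell^{-1/2}\|M\|_\infty$ gives
\[
\|u(t)\|_\infty\le\|\bar u\|_\infty+C\tau^{1/2}\big(1+\sup_{r\le t}\|u(r)\|_\infty^2\big),
\]
so $\|u\|_\infty\le C$ for large $N$, by continuity.

By \eqref{Feq}, $\partial_t[F(a)^{-1}F(y)]=F(a)^{-1}(W(y)-W(a))F(y)$. Therefore
\[
|F(t,y)-F(t,a)|\le K^3\int_0^t|W(r,y)-W(r,a)|\dd r .
\]
Also $|F-I|\le K\int_0^t|W|\dd r$. From \eqref{modulus} and \eqref{comp} we obtain the linear estimate $\|F(t)-I\|_{\cB^\alpha}\le C\|u\|_{E_t}$.

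Since $\|M_0\|_{\cM}\le C\lambda$, it follows from \eqref{heat}, \eqref{force} and Lemma~\ref{lem:product} that
\[
\|u\|_{E_t}\le C+C\lambda\int_0^t\big(1+\|u\|_{E_r}\big)\dd r+C\tau^{1/2}\|u\|_{E_t}.
\]
The last term can be absorbed, and Gronwall's lemma gives
\begin{equation}\label{apriori}
\|u\|_{E_t}+\|F(t)-I\|_{\cB^\alpha}\le C,\qquad t<t_N .
\end{equation}
In particular $\cA\le C$, so the solution is smooth up to and beyond $t_N$. Consequently
\begin{equation}\label{dichotomy}
t_N=\tau\qquad\text{or}\qquad\max\big(\|F(t_N)\|_\infty,\|F(t_N)^{-1}\|_\infty\big)=K .
\end{equation}

\medskip\noindent\emph{Step 4: the contribution of each bump.}
Using Duhamel's formula, write $W=W'+\sum_kW_k$, where $W_k$ comes from the force $X_\#\dv(FM_k)$. The term $W'$ comes from $\bar u$, $B'\otimes B'$ and $u\otimes u$. By \eqref{heat}, \eqref{Mk} and \eqref{apriori},
\begin{equation}\label{crude}
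\int_0^{t_N}\|W'\|_\infty\dd t\le C\big(\omega_\tau(\bar u)+\tau^{1/2}\big)=o(1),\qquad\int_0^{t_N}\|W_k\|_\infty\dd t\le C\eps\tau .
\end{equation}

Let $\Theta(\ell,x)$ be the kernel of $\nabla\e^{\ell\Delta}\PP\dv$. It obeys the Oseen bounds $|\nabla^n\Theta(\ell,x)|\le C_n(\ell^{1/2}+|x|)^{-d-2-n}$. By \eqref{piola}, for $a\notin\overline{A_k}$,
\begin{equation}\label{Wk}
W_k(t,a)=\int_0^t\!\!\int_{A_k}\Theta(\ell,Z)\,\big[FM_kF^T\big](t-\ell,y)\dd y\dd\ell,
\end{equation}
where $Z=X(t,a)-X(t-\ell,y)$. Since $u$ is bounded, $|Z|\ge|a-y|/K-C\ell$. Hence $\ell^{1/2}+|Z|\ge c(\ell^{1/2}+|a-y|)$, and so
\begin{equation}\label{far}
|W_k(t,a)|\le C\eps(2^k|a|)^{-d}\qquad\text{if }|a|\ge2^{2-k}.
\end{equation}

Now suppose that $|a|\le2^{-k-1}$. Let $Q_k=\{|y|<2^{1-k}\}$, and for $G\in\cG$ put
\[
\osc_k(t,G)=\Big(\frac1{|Q_k|}\int_{Q_k}|F(t,y)-G|^p\dd y\Big)^{1/p}.
\]
We claim that
\begin{equation}\label{near}
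|W_k(t,a)-\eps\Phi(G)|\le C\eps\big(\osc_k(t,G)+2^k|a|+\nu_k(t)\big),
\end{equation}
where $\nu_k\ge0$ is independent of $a$ and $G$, and $\int_0^{t_N}\nu_k\dd t=o(\tau)$. To prove this we make four replacements in \eqref{Wk}, noting that $2^{-k}=o(\tau)$.

\begin{enumerate}
\item[(i)] Replace $F(t-\ell,y)$ by $F(t,y)$. The difference is at most $K\int_{t-\ell}^t\|W\|_\infty\dd r$, whose integral in $t$ is at most $C\ell$. The time integral of the error is therefore at most
\[
C\eps\int_0^12^{-kd}(\ell^{1/2}+2^{-k})^{-d-2}\,\ell\dd\ell\le C\eps2^{-k}.
\]
\item[(ii)] Replace $[FM_kF^T](t,y)$ by $\eps GM_*(2^ky)G^T$. By \eqref{Mk}, the error is at most $C\eps(\osc_k(t,G)+o(1))$.
\item[(iii)] Replace $Z$ by $-Gy$. Morrey's inequality for $X(t,y)-Gy$ on $Q_k$, which applies since $p>d$, gives
\[
|Z+Gy|\le C\big(|a|+\ell+2^{-k}\osc_k(t,G)\big).
\]
We also have
\[
|\Theta(\ell,Z)-\Theta(\ell,-Gy)|\le C|Z+Gy|\,(\ell^{1/2}+2^{-k})^{-d-3}.
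\]
The error is thus at most $C\eps(2^k|a|+2^{-k}+\osc_k(t,G))$.
\item[(iv)] Extend the $\ell$ integral to $(0,\infty)$. The error is at most $C\eps(1+4^kt)^{-d/2}$, whose time integral is at most $C\eps2^{-k}$.
\end{enumerate}
What remains is
\[
\eps\int_0^\infty\!\!\int\Theta(\ell,-Gy)\,\big[GM_*(2^ky)G^T\big]\dd y\dd\ell .
\]
By scaling this is independent of $k$, and by \eqref{Phi} it equals $\eps\Phi(G)$. This proves \eqref{near}.

\medskip\noindent\emph{Step 5: summation.}
We take $G=F(t,z)$ in \eqref{near} and average over $z\in Q_k$. By H\"older's inequality, \eqref{modulus} and \eqref{apriori},
\[
\sum_k\frac1{|Q_k|}\int_{Q_k}\osc_k(t,F(t,z))\dd z\le C\sum_k2^{k\alpha}\sup_{|z|\le2^{2-k}}\|F(t,\cdot+z)-F(t)\|_p\le C .
\]
Define
\[
w(t,a)=\eps\sum_{k:\,|a|\le2^{-k-1}}\frac1{|Q_k|}\int_{Q_k}\phi(F(t,z))\dd z,\qquad R=W-wJ .
\]
Then $0\le w(t,a)\le w(t,0)$ and $c_0\lambda\le w(t,0)\le C\lambda$. Also $w(t,a)=w(t,0)$ for $|a|\le2^{-2N-1}$.

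For a given $a$, at most three values of $k$ are covered by neither \eqref{far} nor \eqref{near}, and for these we use \eqref{crude}. The terms $(2^k|a|)^{-d}$ and $2^k|a|$ form bounded geometric sums, and $\eps N\,o(\tau)=o(1)$. With \eqref{Phidiag} we conclude that
\[
\sup_a\int_0^t|R(r,a)|\dd r\le o(1)+C\lambda\int_0^t\|F^\circ(r)\|_\infty\dd r,\qquad t\le t_N .
\]

Let $P(t,a)=\exp\big(J\int_0^tw(r,a)\dd r\big)$. This matrix is diagonal, $|P|,|P^{-1}|\le C$, and $\partial_t(P^{-1}F)=P^{-1}RF$. Since $F^\circ=(F-P)^\circ$, we get
\[
\|(F-P)(t)\|_\infty\le o(1)+C\lambda\int_0^t\|(F-P)(r)\|_\infty\dd r .
\]
Gronwall's lemma gives $F-P=o(1)$ uniformly on $[0,t_N]\times\R^d$.

Finally, put $K_N=\exp\int_0^{t_N}w(r,0)\dd r$. The maximum in \eqref{dichotomy} equals $K_N+o(1)$, and it is at most $K$. If $t_N=\tau$ then $K_N\ge\e^{c_0\lambda\tau}=2K$, which is impossible for large $N$. So the second alternative holds, and $K_N\to K$. For $|a|\le2^{-2N-1}$ we have $P(t_N,a)=\diag(K_N,K_N^{-1},1,\dots,1)$, and the result follows.
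\end{proof}

\subsection{The case $s\le d/2$}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}, and of Theorem~\ref{thm:fail} for $s\le d/2$]
First take $b_N'=0$ in Proposition~\ref{prop:deform}. Then
\[
B(t_N,X(t_N,0))=\beta F(t_N,0)e_1\to K\beta e_1 .
\]
As $K$ is arbitrary, this gives the growth of $\|B\|_\infty$ required in Lemma~\ref{lem:baire}.

Now let $0<s\le d/2$, take $p$ so large that $\alpha<s$, and fix $\delta>0$. Choose $\chi_N\in C_c^\infty(\{|a|<2^{-2N-1}\})$ with $\|\chi_N\|_2=\sqrt2$, and put
\[
\zeta=\delta n^{-1-s}\chi_N(a)\sin(na_2),\qquad b_N'=\dv(\zeta\Omega)=(\partial_2\zeta,-\partial_1\zeta,0,\dots,0),
\]
where $\Omega=e_1\otimes e_2-e_2\otimes e_1$. If $n=n(N)$ grows fast enough, then
\[
\|b_N'\|_{\cB^\alpha},\ n^s\|\partial_1\zeta\|_2\to0,\qquad\|b_N'\|_{H^s},\ n^s\|\partial_2\zeta\|_2,\ n^{1+s}\|\zeta\|_2\to\delta .
\]
For large $N$ the initial field is within $2\delta$ of $\bar B$ in $H^s\cap L^\infty$, and the initial velocity is $\bar u$. Proposition~\ref{prop:deform} applies. Proposition~\ref{prop:sob}, with velocity exponent $s+1$, gives $\|u(t)\|_{H^{s+1}}\le C$ on $[0,t_N]$.

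Write $B=\bar B+\tilde b+h$, where $\tilde b=(Fb_N')\circ X^{-1}$. The field $h$ is uniformly bounded. It solves the equation of Lemma~\ref{lem:induction} with $h(0)=b_N$ and $f=(\bar B\cdot\nabla)u-(u\cdot\nabla)\bar B$. Hence
\[
\|h(t_N)\|_{H^s}\le C\big(\|b_N\|_{H^s}+t_N\big)\to0 .
\]

It remains to bound $\tilde b(t_N)$ from below. On the support of $\zeta$, $F(t_N)$ tends uniformly to $\diag(K,K^{-1},1,\dots,1)$. So $n^s\|\tilde b(t_N)\|_2\to K\delta$, and $F\Omega F^T\to\Omega$ there. Since $\Omega$ is antisymmetric, $\dv(\zeta F\Omega)=Fb_N'$, and \eqref{piola} gives
\[
\tilde b=\dv\big[(\zeta F\Omega F^T)\circ X^{-1}\big].
\]
Thus $\|\tilde b(t_N)\|_{\dot H^{-1}}\le2\delta n^{-1-s}$ for large $N$. The interpolation inequality $\|\tilde b\|_2^{1+s}\le\|\tilde b\|_{\dot H^s}\|\tilde b\|_{\dot H^{-1}}^s$ now yields
\[
\liminf_{N\to\infty}\|B(t_N)\|_{H^s}\ge2^{-s}\delta K^{1+s}-\|\bar B\|_{H^s}.
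\]
Given $\delta$, we can make this as large as we please by the choice of $K$.

Lemma~\ref{lem:baire}, with $Y$ the divergence-free data in $H^\sigma\times H^s$, gives Theorem~\ref{thm:fail} for $s\le d/2$. For Theorem~\ref{thm:bounded} we take $Y$ to be the divergence-free data in $\{u_0\}\times(H^{d/2}\cap C_0)$, in which smooth data are dense. We apply the lemma to $\|B\|_\infty$ and to $\|B\|_{H^{d/2}}$, and intersect the two sets.
\end{proof}

\subsection{The case $|\sigma-s|>1$}

Here a single wave packet is enough. For $\sigma<s-1$ the mechanism is that of \citet{Wang}, applied near an arbitrary smooth datum.

\begin{proof}[Proof of Theorem~\ref{thm:fail} for $s>d/2$]
Choose $\chi\in C_c^\infty$ with $\chi\bar B_1\not\equiv0$, and put
\[
y_n=\dv\big(n^{-1}\chi\sin(nx_1)\,\Omega\big),\qquad q_n=(\bar B\cdot\nabla)y_n-(y_n\cdot\nabla)\bar B .
\]
Both fields are divergence free, and the leading term of $q_n$ is $n\chi\bar B_1\sin(nx_1)e_2$. For each $\rho\ge0$ and large $n$ we therefore have
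\[
\|y_n\|_\infty\le C,\qquad\|y_n\|_{H^\rho}\le Cn^\rho,\qquad\|q_n\|_{H^\rho}\ge cn^{\rho+1}.
\]
In both cases below, the data converge to $(\bar u,\bar B)$ in $H^\sigma\times H^s$ and in $\cB^{\alpha-1}\times\cB^\alpha$. By Theorem~\ref{thm:exist}, the solutions are smooth on a fixed interval, with $\cA$ bounded.

If $\sigma<s-1$, choose $\gamma$ with $\max(d/2,\sigma+1)<\gamma<s$, and take the data $(\bar u+n^{1-\gamma}y_n,\bar B)$. For $k\ge0$, Proposition~\ref{prop:sob} gives
\[
\|u\|_{H^{\gamma-1+k}}+\|B\|_{H^{\gamma+k}}\le C_kn^k .
\]
The equations and the tame product estimate then give $\|u_t\|_{H^{\gamma+k}}\le C_kn^{k+3}$ and $\|B_t\|_{H^{\gamma+k}}\le C_kn^{k+2}$. Differentiating the induction equation in time gives $\|B_{tt}\|_{H^\gamma}\le Cn^4$. Also $B_t(0)-n^{1-\gamma}q_n$ is a fixed smooth field, and $\|B_t\|_2\le C\|u\|_{H^\gamma}\|B\|_{H^\gamma}\le Cn$. In this case we put $z=B$, $\rho=\gamma$ and $\rho'=s$.

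If $\sigma>s+1$, choose $\gamma$ with $s<\gamma<\sigma-1$, and take the data $(\bar u,\bar B+n^{-\gamma}y_n)$. Now
\[
\|u\|_{H^{\gamma+1+k}}+\|B\|_{H^{\gamma+k}}\le C_kn^k .
\]
In the same way we obtain $\|u_t\|_{H^{\gamma+1+k}}\le C_kn^{k+2}$ and $\|B_t\|_{H^{\gamma+k}}\le C_kn^{k+1}$, and then $\|u_{tt}\|_{H^{\gamma+1}}\le Cn^4$ and $\|u_t\|_2\le C$. Up to a fixed smooth field,
\[
u_t(0)=n^{-\gamma}q_n+\PP\big[2n^{-\gamma}(y_n\cdot\nabla)\bar B+n^{-2\gamma}(y_n\cdot\nabla)y_n\big],
\]
and the bracket is $O(n)$ in $H^{\gamma+1}$. In this case we put $z=u$, $\rho=\gamma+1$ and $\rho'=\sigma$.

In either case $\rho<\rho'$, the field $z(0)$ does not depend on $n$, and
\[
\|z_t(0)\|_{H^\rho}\ge cn^2,\qquad\|z_{tt}\|_{H^\rho}\le Cn^4,\qquad\|z_t\|_2\le Cn .
\]
At the time $t_n=(c/C)n^{-2}$, Taylor's formula gives $\|z(t_n)-z(0)\|_{H^\rho}\ge c^2/(2C)$, while $\|z(t_n)-z(0)\|_2\to0$. By interpolation, $\|z(t_n)\|_{H^{\rho'}}\to\infty$, and Lemma~\ref{lem:baire} applies.
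\end{proof}

\section*{Conclusion}

Corollary~\ref{cor:sob} and Theorem~\ref{thm:fail} decide the question of local existence in $H^\sigma\times H^s$ for all $\sigma\ge0$ and $s>0$. Theorem~\ref{thm:exist} shows that much rougher fields are admissible when their tension is controlled.

The case $s=0$ is not covered, since the energy inequality prevents growth of $B$ in $L^2$. Our negative results show that any Leray--Hopf solution with generic data leaves the space at once. They do not say whether such a solution exists. The existence of Leray--Hopf solutions for arbitrary data in $L^2\times L^2$ remains, as far as we know, open even when $d=2$.

\end{document}
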